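\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\US}{\mathbb{S}}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}

\begin{document}
\title[A short proof of semiclassical resolvent bounds]{A short proof of semiclassical resolvent bounds for short range potentials with singularities at the origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Shapiro's weighted resolvent bounds for $-h^2\Delta+V-E$ in dimension $n\ge2$. The potential is the sum of a radially regular long range part, a bounded short range part, and a part which is singular at the origin. The Carleman phase and weight are given by explicit formulas, and one energy inequality covers all of $\R^n$. No Mellin transform, gluing, or density argument is needed. The proof also admits singularities $|x|^{-\beta}$ for every $\beta<2$, including the Coulomb singularity in the plane, and it improves the dependence on $h$ for slowly decaying potentials.
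\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $n\ge 2$ and $h\in(0,1)$. This note concerns the resolvent, at positive energies, of
\[
P=P(h):=-h^2\Delta+V(x)\qquad\text{on }L^2(\R^n).
\]
We write $x=r\theta$ with $r=|x|$ and $\theta\in\US^{n-1}$, and set $\langle x\rangle=\langle r\rangle:=(1+r^2)^{1/2}$. A prime stands for $\partial_r$.

The potential is a sum $V=V_0+V_L+V_S$ of real measurable functions, with $V_L,V_S\in L^\infty(\R^n)$. The singular part satisfies
\begin{equation}\label{V0}
|V_0|\le c_0r^{-\beta}\mathbf 1_{r\le2},\qquad 0\le\beta<2.
\end{equation}
The long range part has, along each ray, a distributional derivative given by a function $V_L'\in L^1_{\mathrm{loc}}(\R^n\setminus\{0\})$, and it obeys the one-sided bounds
\begin{equation}\label{VL}
V_L\le c_Ly(r),\qquad rV_L'\le c_Lm_L(r),\qquad r\ge1.
\end{equation}
Here $y,m_L:[1,\infty)\to[0,1]$ tend to zero at infinity, and $r^{-1}m_L\in L^1[1,\infty)$. The short range part satisfies, for some $\delta\in[0,1]$,
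\begin{equation}\label{VS}
|V_S|\le c_Sm_S(r)r^{-1-\delta},\qquad r\ge1,
\end{equation}
where $m_S:[1,\infty)\to[0,1]$ is subject to
\begin{equation}\label{mS}
\begin{aligned}
&r^{-1}m_S^2\in L^1[1,\infty)&&\text{if }\delta=1,\\
&m_S=1&&\text{if }0<\delta<1,\\
&m_S=(1+\log r)^{-\rho}\text{ with }\rho>1&&\text{if }\delta=0.
\end{aligned}
\end{equation}

By Lemma \ref{form lemma} below, $V$ is form bounded with respect to $-h^2\Delta$, with relative bound less than one. By the KLMN theorem \cite[Theorem X.17]{resi75}, the form $h^2\|\nabla v\|_{L^2}^2+\int V|v|^2$ on $H^1(\R^n)$ therefore belongs to a unique self-adjoint operator. This is our $P$, and its domain is $\mathcal D=\{v\in H^1:-h^2\Delta v+Vv\in L^2\}$.

\begin{theorem}\label{main}
Let $n\ge2$, $s>1/2$ and $[E_{\min},E_{\max}]\subseteq(0,\infty)$. Assume \eqref{V0} through \eqref{mS}, and put
\[
\Theta(h):=\begin{cases}
h^{-4/3}\log(h^{-1})&\delta=1,\\
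h^{-\frac{2\delta+2}{2\delta+1}}&0<\delta<1,\\
h^{-2}(\log(h^{-1}))^{1-2\rho}&\delta=0.
\end{cases}
\]
There are $C>0$ and $h_0\in(0,1)$ such that, for all $E\in[E_{\min},E_{\max}]$, $h\in(0,h_0]$ and $\ep>0$,
\begin{equation}\label{resolvent bound}
g_s^\pm(h,\ep):=\|\langle x\rangle^{-s}(P(h)-E\pm i\ep)^{-1}\langle x\rangle^{-s}\|_{L^2\to L^2}\le\exp(C\Theta(h)).
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains Shapiro's result \cite[Theorem 1.1]{sh24}. That theorem assumes in addition that $\beta<2(\sqrt3-1)$ and that $V_0\in L^q$ for some $q\ge2$, $q>n/2$. The second condition makes $-h^2\Delta+V$ self-adjoint on $H^2(\R^n)$. Being a self-adjoint restriction of $P$, this operator equals $P$. The exponent in \cite{sh24} is $\Theta(h)$ if $\delta=1$. It is $h^{-\epsilon}\Theta(h)$ with arbitrary $\epsilon>0$ if $0<\delta<1$, and $h^{-2}(\log(h^{-1}))^{1+\tilde\rho}$ with arbitrary $\tilde\rho>1$ if $\delta=0$. Both of these are larger than $\Theta(h)$.
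\end{remark}

\begin{remark}
Because we impose no $L^q$ condition, Theorem \ref{main} applies to the Coulomb singularity in dimension two, a case left open in \cite[Section 1]{sh24}. For $\delta<1$, it also improves the bounds known for radial potentials \cite{vo21,vo22}. We do not claim that $\Theta$ is optimal.
\end{remark}

The bound $g_s^\pm\le e^{C/h}$ for smooth potentials is due to Burq \cite{bu98,bu02}, and was extended to manifolds by Cardoso and Vodev \cite{cavo02}. Datchev \cite{da14} found an elementary proof that needs only Lipschitz regularity in $r$. Dimension two and singularities at the origin were subsequently treated in \cite{sh19,gash22a,ob24}. For bounded potentials of compact support, the exponent $h^{-4/3}\log(h^{-1})$ was obtained by Klopp and Vogel \cite{klvo19} and by Shapiro \cite{sh20}. Vodev \cite{vo19,vo20} and Galkowski and Shapiro \cite{gash22b} relaxed the support condition to decay conditions when $n\ge3$. More recently, Vodev \cite{vo25} extended the bound of \cite{sh24} for $0<\delta<1$ to magnetic operators with bounded coefficients and $n\ge3$. We know of no proof of the full theorem of \cite{sh24} other than the original one.

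Like \cite{sh24}, we use the spherical energy method of \cite{cavo02,da14}, and we keep several of its established devices. The short range potential is absorbed with the help of the first order term created by conjugation, as in \cite{vo19,gash22b}. The weight is specified through its logarithmic derivative, as in \cite{gash22b}, and it equals $r^2$ near the origin, as in \cite{ob24,sh24}. The term involving $\ep$ and $\nabla v$ is left on the right side of the Carleman estimate, as in \cite{vo25}. The simplification comes from three changes.

First, we form the energy in the variable $\log r$, a classical choice in unique continuation (see, e.g., \cite{ho83,kota01}). The angular operator is then nonnegative in every dimension $n\ge2$. Moreover, the error caused by the phase $\varphi$ involves $(r\varphi')'$ instead of $\varphi''$, and it can be absorbed for all $\beta<2$.

Second, we describe the rough part of $V$ by a single increasing function $G$. We also allow the weight to reach size $e^{C/h}$, which costs nothing in \eqref{resolvent bound}. The phase and weight are then given by the explicit formulas \eqref{choice}. In \cite{sh24}, the main pointwise inequality is verified in three regions, with cases according to $\delta$, exponents depending on $h$, and four constants to be adjusted. Here it takes two short computations in which $\delta$ does not appear.

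Third, the energy inequality controls a radial derivative, so one integration by parts, of Hardy type, makes up for the vanishing of the weight at the origin. This replaces the Mellin transform estimate \cite[Lemma 2.2]{ob24} and the gluing argument used in \cite{sh24}. We work directly with elements of $\mathcal D$, so no density argument is needed either.

Beyond the definition of $P$, the proof uses only standard facts about Sobolev spaces and interior $H^2$ regularity for the Laplacian.

\section{Preliminary calculations and overview of the proof}\label{prelim section}

Increasing $\beta$ weakens \eqref{V0}, up to a change of $c_0$, and decreasing $s$ strengthens \eqref{resolvent bound}. So we assume from now on that
\[
1\le\beta<2,\qquad 1/2<s\le1.
\]
Constants $C$ are independent of $h$, $\ep$ and $E\in[E_{\min},E_{\max}]$. A dot stands for $r\partial_r$. Pointwise relations are understood to hold almost everywhere.

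\begin{lemma}\label{form lemma}
Put $N:=2\beta/(2-\beta)$. For $v\in H^1(\R^n)$, we have $\int|x|^{-1}|v|^2<\infty$ and
\begin{equation}\label{form bound}
\int|V||v|^2\le\tfrac12h^2\|\nabla v\|_{L^2}^2+Ch^{-N}\|v\|_{L^2}^2,\qquad 0<h<1.
\end{equation}
\end{lemma}

\begin{proof}
Since $r^{-\beta}\mathbf 1_{r\le1}\in L^q$ for some $q>n/2$, the H\"older and Sobolev inequalities give the case $t=1$ of
\[
\int r^{-\beta}|v|^2\le C\big(t^{2-\beta}\|\nabla v\|_{L^2}^2+t^{-\beta}\|v\|_{L^2}^2\big),\qquad t>0.
\]
The general case follows by scaling. Now use $r^{-1}+|V|\le C(1+r^{-\beta})$, and take $t^{2-\beta}$ to be a small multiple of $h^2$.
\end{proof}

The next lemma encodes the assumptions on $V$ in two functions of $r$.

\begin{lemma}\label{split lemma}
We can write $V=E(L+W)$, where $L$ is bounded and radially differentiable in the same sense as $V_L$, so that
\begin{gather}
L\le\tfrac14,\qquad\dot L\le\tfrac14m,\label{L}\\
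r^4W^2\le\dot G\le2G.\label{W}
\end{gather}
The functions $m(r)$ and $G(r)$ do not depend on $E$ or $h$. The first satisfies
\begin{equation}\label{m}
\langle r\rangle^{1-2s}\le m\le2,\qquad r^{-1}m\in L^1[1,\infty).
\end{equation}
The second is positive and locally Lipschitz on $(0,\infty)$, and
\begin{equation}\label{G size}
G(r)\le\begin{cases}
Cr^{4-2\beta}&r\le1,\\
Cr^{2-2\delta}&r\ge1,\ \delta>0,\\
Cr^2(1+\log r)^{-2\rho}&r\ge1,\ \delta=0.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Choose $b\ge1$ such that $c_Ly$ and $c_Lm_L$ are at most $E_{\min}/16$ on $[b,\infty)$. Let $\zeta(r)$ vanish for $r\le b$, equal $r/b-1$ for $b\le r\le 2b$, and equal $1$ for $r\ge2b$. Then $0\le\dot\zeta\le2\cdot\mathbf 1_{b\le r\le2b}$. By \eqref{VL}, conditions \eqref{L} and \eqref{m} hold with
\[
L:=\frac{\zeta V_L}{E},\qquad m:=\langle r\rangle^{1-2s}+\frac12\mathbf 1_{b\le r\le2b}+\frac{4c_L}{E_{\min}}m_L\mathbf 1_{r\ge b}.
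\]
The remainder $W=(V_0+V_S+(1-\zeta)V_L)/E$ is bounded in absolute value by $Cr^{-\beta}$ for $r\le1$, and by $C\max(m_S,\mathbf 1_{r\le2b})r^{-1-\delta}$ for $r\ge1$. Let $G_0(r):=r^{4-2\beta}$ for $r\le1$, and for $r\ge1$ let
\[
G_0(r):=\begin{cases}
1+\int_1^r\max(m_S(t)^2,\mathbf 1_{t\le2b})\,t^{-1}dt&\delta=1,\\
r^{2-2\delta}&0<\delta<1,\\
r^2\big(1+\frac{\log r}{2\rho}\big)^{-2\rho}&\delta=0.
\end{cases}
\]
In each case $r^4W^2\le C\dot G_0$ and $\dot G_0\le2G_0$. (For $r\le1$ we use $1\le\beta<2$. For $r\ge1$, we have $\dot G_0\le1\le G_0$ if $\delta=1$, and $G_0\le\dot G_0\le2G_0$ if $\delta=0$.) So a large constant multiple $G$ of $G_0$ satisfies \eqref{W} and \eqref{G size}.
\end{proof}

We turn to the energy computation. The phase $\varphi$ and the weight $w$ are
\begin{equation}\label{phi w}
\varphi(r):=\int_0^r\sigma(t)\frac{dt}{t},\qquad w(r):=\exp\int_1^rp(t)\frac{dt}{t},
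\end{equation}
where $\sigma$ and $p$ depend on $h$ and $E$ and will be chosen in Section \ref{weight section}. For now we only need that $\sigma$ is positive and locally Lipschitz, that $\varphi$ is finite, and that
\begin{equation}\label{admissible}
|\dot\sigma|\le2\sigma,\qquad m\le p\le2.
\end{equation}
Set
\[
\lambda:=\sqrt E/h,\qquad k:=\lambda r,\qquad\tau:=\sigma+\tfrac12,\qquad\Lambda:=-\Delta_{\US^{n-1}}+\tfrac{(n-2)^2}{4}\ge0.
\]
For $v\in\mathcal D$, put
\[
u:=e^\varphi r^{\frac{n-1}2}v,\qquad z:=E^{-1}e^\varphi r^{\frac{n-1}2}(P-E)v.
\]
Since $r^2\Delta=(r\partial_r+\frac{n-2}2)^2-\Lambda$, we have $e^\varphi r^{\frac{n-1}2}r^2\Delta v=((r\partial_r-\tau)^2-\Lambda)u$. Hence
\begin{equation}\label{equation}
\ddot u+Qu=2\tau\dot u+(\dot\sigma+k^2W)u-k^2z,\qquad Q:=\tau^2+k^2(1-L)-\Lambda.
\end{equation}
Norms and inner products without a subscript are taken in $L^2(\US^{n-1})$, at fixed $r$. Our energy is
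\[
F(r):=\|\dot u\|^2+\langle Qu,u\rangle.
\]

The function $F$ is locally absolutely continuous, and may be differentiated by the product rule. Indeed, $V$ is bounded away from the origin, so interior regularity gives $u\in H^2(I\times\US^{n-1})$ for each compact interval $I\subset(0,\infty)$. This takes care of every term except $\langle Lu,u\rangle$. For that term, note that $\int_I|L'|\,dr$ is bounded uniformly in $\theta$, because $L$ is bounded and $L'$ is bounded above on $I$. Also $\sup_{r\in I}|u|^2$ is integrable in $\theta$, by the one dimensional Sobolev inequality. Thus $(L|u|^2)'\in L^1(I\times\US^{n-1})$, and Fubini's theorem applies.

From \eqref{phi w} we have $(r^{-2}wF)'=r^{-3}w(\dot F-(2-p)F)$. Using \eqref{equation} in $\dot F=2\real\langle\ddot u+Qu,\dot u\rangle+\langle\dot Qu,u\rangle$, we find
\begin{equation}\label{identity}
\begin{split}
\dot F-(2-p)F={}&(4\sigma+p)\|\dot u\|^2+(2-p)\langle\Lambda u,u\rangle+k^2\langle(p(1-L)-\dot L)u,u\rangle\\
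&+(2\tau\dot\sigma-(2-p)\tau^2)\|u\|^2+2\real\langle(\dot\sigma+k^2W)u-k^2z,\dot u\rangle.
\end{split}
\end{equation}
By \eqref{L} and \eqref{admissible}, the term with $\Lambda$ is nonnegative and $p(1-L)-\dot L\ge p/2$. By \eqref{W} and \eqref{admissible},
\begin{align*}
2|\dot\sigma|\,\|u\|\,\|\dot u\|&\le2\sigma\|\dot u\|^2+|\dot\sigma|\,\|u\|^2,\\
2k^2\|Wu\|\,\|\dot u\|&\le\Big(2\sigma+\frac p2\Big)\|\dot u\|^2+\frac{2\lambda^4\dot G}{4\sigma+p}\|u\|^2.
\end{align*}
Therefore
\begin{equation}\label{lower bound}
\dot F-(2-p)F\ge\tfrac12p\|\dot u\|^2+\big(\tfrac12pk^2+A-B\big)\|u\|^2-2k^2\real\langle z,\dot u\rangle,
\end{equation}
where
\begin{equation}\label{A and B}
A:=2\tau\dot\sigma-|\dot\sigma|-(2-p)\tau^2,\qquad B:=\frac{2\lambda^4\dot G}{4\sigma+p}.
\end{equation}

In Sections \ref{weight section} and \ref{main estimate section} we choose $\sigma$ and $p$ so that $A-B\ge-pk^2/4$. In Section \ref{Carleman section} we integrate \eqref{lower bound} to get a Carleman estimate, and in Section \ref{resolvent section} we deduce Theorem \ref{main}.

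\section{Determination of the weight and phase}\label{weight section}

When $p=2$, we have $B\le\lambda^4\dot G/(2\sigma)$, and there are two ways to control this term. One is to use the term $2\sigma\dot\sigma$ in $A$, which suggests $\sigma^3=\lambda^4G$. The other is to use $k^2$, which suggests taking $\sigma$ to be a large multiple of $\lambda^2G/r^2$. We use whichever is smaller:
\begin{equation}\label{choice}
\begin{gathered}
\sigma_1:=(\lambda^4G)^{1/3},\qquad\sigma_2:=100\lambda^2r^{-2}G,\\
\sigma:=\min(\sigma_1,\sigma_2),\qquad p:=\min(2,\sqrt{\sigma_2}+m).
\end{gathered}
\end{equation}
Fix $h_0$ so small that, for $h\le h_0$ and $E\in[E_{\min},E_{\max}]$,
\begin{equation}\label{h0}
\lambda\ge60,\qquad4\le\sigma_1(1)<\sigma_2(1),\qquad\Theta(h)\ge h^{-1}.
\end{equation}

Since $0\le\dot G\le2G$, we have $0\le\dot\sigma_1/\sigma_1\le2/3$ and $-2\le\dot\sigma_2/\sigma_2\le0$. Together with \eqref{m}, this proves \eqref{admissible}. Moreover,
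\[
r\partial_r\log(\sigma_1/\sigma_2)=2-\frac{2\dot G}{3G}\ge\frac23,
\]
so $\sigma_1$ and $\sigma_2$ cross at exactly one point $a$, and $a>1$ by \eqref{h0}. For $r\le a$ we have $\sigma_2(r)\ge\sigma_2(a)=\sigma_1(a)\ge\sigma_1(1)\ge4$. In summary,
\begin{equation}\label{regions}
\sigma=\sigma_1,\quad p=2,\quad w=r^2\quad\text{on }(0,a];\qquad\quad\sigma=\sigma_2\le\sigma_1\quad\text{on }[a,\infty).
\end{equation}
In particular, $\sigma\le\sigma(a)$ is bounded for each fixed $h$.

\begin{lemma}\label{size lemma}
For $h\in(0,h_0]$ and $r>0$, we have $w(r)\le e^{C/h}$ and $0\le\varphi(r)\le C\Theta(h)$.
\end{lemma}

\begin{proof}
By \eqref{m} and \eqref{G size},
\[
\log w(r)\le\int_1^\infty\Big(\frac{10\lambda\sqrt{G(t)}}{t}+m(t)\Big)\frac{dt}t\le\frac Ch.
\]
For any $R>1$, \eqref{G size} also gives
\[
\varphi(r)\le\int_0^R\sigma_1\frac{dt}t+\int_R^\infty\sigma_2\frac{dt}t\le C\begin{cases}
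h^{-4/3}(1+\log R)+h^{-2}R^{-2}&\delta=1,\\
h^{-4/3}R^{2(1-\delta)/3}+h^{-2}R^{-2\delta}&0<\delta<1,\\
h^{-4/3}R^{2/3}+h^{-2}(\log R)^{1-2\rho}&\delta=0.
\end{cases}
\]
Take $R=h^{-1/(2\delta+1)}$ if $\delta>0$, and $R=h^{-1/2}$ if $\delta=0$.
\end{proof}

\section{Proof of the main estimate}\label{main estimate section}

\begin{proposition}\label{key}
With the choices \eqref{choice}, the functions in \eqref{A and B} satisfy
\[
A-B\ge-\tfrac14pk^2,\qquad h\in(0,h_0],\ E\in[E_{\min},E_{\max}].
\]
\end{proposition}

\begin{proof}
\textbf{Case $0<r<a$.} Here $p=2$, $\sigma^3=\lambda^4G$ and $\dot\sigma\ge0$, so
\[
A=2\sigma\dot\sigma=\frac{2\lambda^4\dot G}{3\sigma}\ge\frac{\lambda^4\dot G}{2\sigma}\ge B.
\]

\noindent\textbf{Case $r>a$.} Here $\sigma=\sigma_2\le\sigma_1$, which means that
\begin{equation}\label{outer}
\sigma^3\le\lambda^4G=k^2\sigma/100.
\end{equation}
Either $p=2$ or $\sqrt\sigma\le p<2$. In both cases $\sigma\le p(4\sigma+p)$, so $\dot G\le2G$ and \eqref{outer} give
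\[
B\le\frac{4k^2\sigma}{100(4\sigma+p)}\le\frac{4}{100}pk^2.
\]
By \eqref{outer}, $\sigma^2\le pk^2/200$ if $p=2$. Otherwise $\sigma^2<16$. Using $|\dot\sigma|\le2\sigma$, we obtain
\[
-A\le4\sigma^2+4\sigma+2\tau^2\le6\tau^2\le12\sigma^2+3\le\frac6{100}pk^2+195.
\]
Finally, $r>1$ and $p\ge m\ge\langle r\rangle^{-1}$, so $pk^2\ge\lambda^2/2\ge1800$. Thus $B-A\le pk^2/10+195\le pk^2/4$.
\end{proof}

\section{Carleman estimate}\label{Carleman section}

\begin{lemma}\label{Carleman lemma}
Let $h\in(0,h_0]$, $E\in[E_{\min},E_{\max}]$ and $\ep>0$. Let $v\in\mathcal D$, and suppose that $f:=(P-E\pm i\ep)v$ satisfies $\langle x\rangle^sf\in L^2$. Then
\begin{equation}\label{Carleman}
\|\langle x\rangle^{-s}e^\varphi v\|_{L^2}^2\le e^{C/h}\big(\|\langle x\rangle^se^\varphi f\|_{L^2}^2+\ep\|e^\varphi v\|_{L^2}\|e^\varphi\nabla v\|_{L^2}\big).
\end{equation}
\end{lemma}

\begin{proof}
Multiply \eqref{lower bound} by $r^{-3}w$, and use Proposition \ref{key}, $w'=pw/r$ and $\lambda\ge1$:
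\[
(r^{-2}wF)'\ge\tfrac12w'\|u'\|^2+\tfrac14w'\|u\|^2-2\lambda^2w\real\langle z,u'\rangle.
\]
We have $\lambda^2z=h^{-2}(e^\varphi r^{\frac{n-1}2}f\mp i\ep u)$ and $\imag\langle u,u'\rangle=e^{2\varphi}r^{n-1}\imag\langle v,v'\rangle$. Therefore
\[
2\lambda^2w|\real\langle z,u'\rangle|\le\tfrac14w'\|u'\|^2+e^{2\varphi}r^{n-1}\Big(\frac{4w^2}{h^4w'}\|f\|^2+\frac{2\ep w}{h^2}\|v\|\,\|v'\|\Big).
\]
Since $p\ge\langle r\rangle^{1-2s}$, we have $w^2/w'=rw/p\le\langle r\rangle^{2s}w$. With the bound on $w$ from Lemma \ref{size lemma}, this yields
\begin{equation}\label{differential}
w'(\|u\|^2+\|u'\|^2)\le4(r^{-2}wF)'+e^{C/h}e^{2\varphi}r^{n-1}\big(\langle r\rangle^{2s}\|f\|^2+\ep\|v\|\,\|v'\|\big).
\end{equation}

Integrating \eqref{differential} produces no boundary terms. Indeed, for fixed $h$ the functions $\varphi$, $\sigma$ and $L$ are bounded. Thus $|F|\le C_hr^{n-1}(r^2\|\nabla v\|^2+\langle r\rangle^2\|v\|^2)$, while $r^{-2}w\le C_h\langle r\rangle^{-2}$. By Lemma \ref{form lemma},
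\[
\int_0^\infty r^{-2}w|F|\,\frac{dr}r\le C_h\int_{\R^n}\big(|\nabla v|^2+|x|^{-1}|v|^2\big)\,dx<\infty.
\]
So $r^{-2}wF$ tends to zero along a sequence $r_j\to0$ and along a sequence $R_j\to\infty$. Integrating \eqref{differential} over $[r_j,R_j]$ and letting $j\to\infty$, we conclude that
\[
J:=\int_0^\infty w'(\|u\|^2+\|u'\|^2)\,dr
\]
is bounded by the right side of \eqref{Carleman}.

It remains to bound the left side of \eqref{Carleman}, which equals $\int_0^\infty\langle r\rangle^{-2s}\|u\|^2dr$, by a multiple of $J$. For $r\ge1$, we have $w\ge1$, and so $w'\ge p/r\ge\langle r\rangle^{-2s}$. For $0<r_0<1$, we have
\[
0\ge\int_{r_0}^1\big(r(1-r)\|u\|^2\big)'dr\ge\int_{r_0}^1\big(\|u\|^2-2r\|u\|^2-2r\|u\|\,\|u'\|\big)\,dr.
\]
Since $w'=2r$ on $(0,1)$, letting $r_0\to0$ gives
\[
\int_0^1\|u\|^2dr\le\frac32\int_0^1w'(\|u\|^2+\|u'\|^2)\,dr.
\]
Hence the left side of \eqref{Carleman} is at most $3J/2$.
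\end{proof}

\section{Resolvent estimates}\label{resolvent section}

\begin{proof}[Proof of Theorem \ref{main}]
For $\ep\ge1$, self-adjointness gives $g_s^\pm\le1$, so let $0<\ep<1$. Given $f$ with $\langle x\rangle^sf\in L^2$, put
\[
v:=(P-E\pm i\ep)^{-1}f\in\mathcal D,\qquad X:=\|\langle x\rangle^{-s}v\|_{L^2},\qquad Y:=\|\langle x\rangle^sf\|_{L^2}.
\]
The number
\[
\int f\bar v=h^2\|\nabla v\|_{L^2}^2+\int(V-E)|v|^2\pm i\ep\|v\|_{L^2}^2
\]
has modulus at most $XY$. Taking imaginary and real parts, and using \eqref{form bound}, we get
\[
\ep\|v\|_{L^2}^2\le XY,\qquad\tfrac12h^2\|\nabla v\|_{L^2}^2\le XY+Ch^{-N}\|v\|_{L^2}^2.
\]
It follows that $\ep\|v\|_{L^2}\|\nabla v\|_{L^2}\le Ch^{-1-N/2}XY$. We insert this in \eqref{Carleman} and use $0\le\varphi\le C\Theta(h)$ and $\Theta(h)\ge h^{-1}$ to obtain
\[
X^2\le e^{C\Theta(h)}(Y^2+XY).
\]
Thus either $X\le Y$ or $X\le2e^{C\Theta(h)}Y$. This proves \eqref{resolvent bound}.
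\end{proof}

\end{document}
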